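\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\nh}{\mathrm{NH}}
\newcommand{\dif}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ud}{\dot{\mathcal{U}}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fL}{\mathfrak{L}}
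\newcommand{\fR}{\mathfrak{R}}

\title{A short proof of the $p$-DG categorification of $V_1^{\otimes l}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qi and Sussan that $p$-DG quiver Schur algebras categorify tensor powers of the two-dimensional representation of quantum $\mf{sl}_2$ at a prime root of unity.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Background}
Tensor powers of the two-dimensional $\mf{sl}_2$-module $V_1$ were categorified in \cite{BFK} using category $\mc{O}$, and the version for generic $q$ was obtained in \cite{FKS}. Algebraic models were later given by Webster \cite{Web} and by Hu and Mathas \cite{HM}. The second of these uses the \emph{quiver Schur algebra} $S_n^l$, which is the endomorphism algebra of a sum of cyclic modules over the cyclotomic nilHecke algebra $\nh_n^l$.

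In order to specialize $q$ to a prime root of unity, one equips such algebras with a derivation satisfying $\dif^p=0$ and passes to $p$-DG derived categories \cite{Kh,Qi}. This was carried out for quantum $\mf{sl}_2$ itself in \cite{KQ,EQ1,EQ2}, and for a tensor product of two Weyl modules in \cite{KQS}. Qi and Sussan \cite{QS} then proved that the $p$-DG algebras $S_n^l$ categorify $V_1^{\otimes l}$.

Their proof has three parts. They develop a theory of $p$-DG cellular algebras and apply it to the tableau basis of Hu and Mathas. They show that the divided power functors preserve the filtered $p$-DG envelope of the cyclic modules, by means of explicit complexes in the thick calculus, a diagrammatic comparison of $p$-DG bimodules, and a nested induction. Finally they lift the functors through a double centralizer theorem from \cite{KQS}.

The proof given here uses none of these constructions, and it never computes a differential on a bimodule. It rests on two observations.
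\begin{enumerate}
\item[(1)] The cyclic modules define a linear map from the generic form of $V_1^{\otimes l}$ to the \emph{split} Grothendieck group of all finite-dimensional nilHecke modules. This map is easily seen to commute with $E$, and elementary $\mf{sl}_2$-theory then forces it to commute with $F$. By the Krull--Schmidt theorem, all the functors preserve the additive closure of the cyclic modules. The same map computes their action on Grothendieck groups.
\item[(2)] Suppose a finite-dimensional $p$-DG algebra has a split heredity chain generated by idempotents that are killed by $\dif$. Then every finite-dimensional $p$-DG module that is projective as a module is cofibrant, and its class in $K_0$ does not depend on its differential.
\end{enumerate}
To apply (2) we need the quasi-heredity of $S_n^l$. This is a theorem of Hu and Mathas \cite{HM}, but we reprove it by a short dimension count, so that no tableaux are required.

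Several ingredients come from earlier work. Building tensor product categorifications by alternating inflation and induction is an idea of Webster \cite{Web}; see also \cite[Section 3]{LW}. The same recursion, and the fact that inflation commutes with restriction, are used in \cite[Section 7]{QS}. Transporting a categorical action to an endomorphism algebra follows \cite[Section 7.6]{CR} and \cite[Section 4]{KQS}. Heredity chains are due to Cline, Parshall and Scott \cite{CPS}, and the filtration they induce is also what computes $K_0$ in \cite[Section 4]{QS}.

\subsection{Summary}
Let $\Ud$ be the $p$-DG $2$-category of \cite{EQ2}, which categorifies the divided power form $\dot U_{\Op}$ of quantum $\mf{sl}_2$ at a prime root of unity. We prove the main theorem of \cite{QS} in the following form.

\begin{thm*}[\ref{thm-main}]
For every prime $p$ and every $l\geq 0$, the derived category $\mc{D}(\Ud)$ acts on $\bigoplus_{n=0}^l\mc{D}(S_n^l)$, and compact objects act by functors preserving compactness. There is an isomorphism of $\dot U_{\Op}$-modules
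\[
K_0\left(\bigoplus_{n=0}^l\mc{D}^c(S_n^l)\right)\cong V_1^{\otimes l}
\]
sending the class of the projective module $Z(\lambda)$ to the vector $w_\lambda$ of \eqref{eqn-w-closed}.
\end{thm*}

Apart from the foundations of hopfological algebra and the structure of $\Ud$, we quote two results: the monomial basis and self-injectivity of $\nh_n^l$ (Proposition \ref{prop-basis}), and the action of $\Ud$ on the algebras $\nh_n^l$ (Theorem \ref{thm-nh-action}). The latter is also the starting point of \cite{QS}. The comparison with Webster algebras made in \cite{QS} is not discussed here.

\subsection{Organization}
Section \ref{sec-qgroup} contains the $\mf{sl}_2$-theory behind observation (1), and Section \ref{sec-hopf} proves observation (2). The quoted results on nilHecke algebras are stated in Section \ref{sec-nh}. In Section \ref{sec-cyclic} we determine how the functors act on cyclic modules. In Section \ref{sec-schur} we construct the heredity chain and prove the theorem.

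\section{The quantum group \texorpdfstring{$\mf{sl}_2$}{sl(2)}}\label{sec-qgroup}

\subsection{Weight modules}
Set $\A=\Z[q,q^{-1}]$, $\Op=\A/(1+q^2+\cdots+q^{2p-2})$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$.

\begin{defn}
A \emph{bounded weight module} is a direct sum $M=\bigoplus_{m\in\Z}M_m$ of free $\A$-modules, possibly of infinite rank and all but finitely many zero, with $\A$-linear operators $E\colon M_m\to M_{m+2}$ and $F\colon M_m\to M_{m-2}$ such that $EF-FE=[m]$ on $M_m$.
\end{defn}

The next lemma is a form of the familiar fact that an $\mf{sl}_2$-triple is determined by its first two members.

\begin{lem}\label{lem-rigid}
Let $\phi\colon M\to M'$ be a weight-preserving $\A$-linear map of bounded weight modules. If $\phi$ commutes with $E$, then it commutes with $F$.
\end{lem}
\begin{proof}
Since both modules are free, we may extend scalars to $\Q(q)$. Every vector then generates a finite-dimensional submodule, so $M$ and $M'$ are direct sums of finite-dimensional simple modules \cite[Chapter 2]{Jan}. In particular $E^j$ is injective on $M'_{-j}$ for $j\geq 0$.

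The map $D=F\phi-\phi F$ lowers weights by two. It commutes with $E$, because
\[
ED-DE=(EF-FE)\phi-\phi(EF-FE)=0.
\]
Let $v$ be a lowest weight vector of a simple summand of $M$, of weight $-k$. Then $E^{k+1}Dv=DE^{k+1}v=0$. As $Dv$ has weight $-k-2$, this gives $Dv=0$. The vectors $E^iv$ span the summand, so $D$ vanishes on it.
\end{proof}

\subsection{Tensor powers}
Let $W$ be the bounded weight module with basis $v_0,v_1$ of weights $1,-1$, where $Fv_0=v_1$ and $Ev_1=v_0$. As in \cite{QS}, tensor products are formed using
\[
\Delta(E)=E\otimes 1+K^{-1}\otimes E,\qquad \Delta(F)=1\otimes F+F\otimes K,
\]
where $K$ acts by $q^m$ in weight $m$. The module $W^{\otimes l}$ is stable under the divided powers $E^{(a)}=E^a/[a]!$ and $F^{(a)}=F^a/[a]!$, and the $\dot U_{\Op}$-module $V_1^{\otimes l}$ is its base change to $\Op$. For $v\in W^{\otimes(l-1)}$ we have
\begin{equation}\label{eqn-EF-v0}
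E(v\otimes v_0)=Ev\otimes v_0,\qquad F(v\otimes v_0)=v\otimes v_1+qFv\otimes v_0.
\end{equation}

Let $\mc{P}_n^l$ be the set of words of length $l$ in the letters $0,1$ that contain $n$ ones. Define $w_\lambda\in W^{\otimes l}$, of weight $l-2n$ for $\lambda\in\mc{P}_n^l$, by
\begin{equation}\label{eqn-w}
w_\emptyset=1,\qquad w_{\lambda 0}=w_\lambda\otimes v_0,\qquad w_{\lambda 1}=F(w_\lambda\otimes v_0).
\end{equation}
By the second formula in \eqref{eqn-EF-v0} and induction on $l$, the $w_\lambda$ form an $\A$-basis of $W^{\otimes l}$. If the ones of $\lambda$ are in positions $j_1<\cdots<j_n$, then
\begin{equation}\label{eqn-w-closed}
w_\lambda=F\Big(\cdots F\big(F(v_0^{\otimes j_1})\otimes v_0^{\otimes(j_2-j_1)}\big)\cdots\otimes v_0^{\otimes(j_n-j_{n-1})}\Big)\otimes v_0^{\otimes(l-j_n)}.
\end{equation}
These are the vectors in the theorem of \cite{QS}, where the last tensor factor is left implicit.

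\section{Hopfological algebra of heredity chains}\label{sec-hopf}

\subsection{\texorpdfstring{$p$}{p}-DG derived categories}
We work over a field $\Bbbk$ of characteristic $p$. Algebras and modules are $\Z$-graded, and modules are left modules unless stated otherwise. We write $qM$ for $M$ with its grading shifted up by one, and $\HOM$ for the sum of the spaces of homogeneous maps of all degrees.

A \emph{$p$-complex} is a graded module over $H=\Bbbk[\dif]/(\dif^p)$, where $\deg\dif=2$. It is \emph{acyclic} if it is free over $H$, or equivalently injective. The tensor product of an acyclic $p$-complex with any $p$-complex is acyclic. A \emph{$p$-DG algebra} or \emph{module} is an algebra or module that is also a $p$-complex and obeys the Leibniz rule. Spaces of maps between $p$-DG modules carry the differential $f\mapsto\dif f-f\dif$.

Let $A$ be a $p$-DG algebra with derived category $\mc{D}(A)$. A $p$-DG module is \emph{cofibrant} if it is a $p$-DG direct summand of a module having an exhaustive increasing filtration whose subquotients are direct sums of shifts of $A$. We use the following standard facts from \cite{Kh,Qi}.
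\begin{enumerate}
\item[(H1)] Short exact sequences of $p$-DG modules give distinguished triangles in $\mc{D}(A)$.
\item[(H2)] Every $p$-DG module $M$ receives a surjective quasi-isomorphism $\mathbf{p}M\to M$ from a cofibrant module. Cofibrant modules are projective over $A$, and quasi-isomorphisms between them are homotopy equivalences. Tensoring with a cofibrant right module preserves quasi-isomorphisms.
\item[(H3)] The category $\mc{D}^c(A)$ of compact objects is the thick subcategory generated by the shifts of $A$. A $p$-complex is compact if and only if it is the sum of a finite-dimensional and an acyclic one. Graded dimension identifies $K_0(\mc{D}^c(\Bbbk))$ with $\Op$, and $K_0(A):=K_0(\mc{D}^c(A))$ is a module over this ring.
\end{enumerate}

\subsection{Projective modules are cofibrant}
The following condition does not involve a differential, and it is symmetric in left and right.

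\begin{defn}\label{def-heredity}
Let $A$ be a finite-dimensional algebra, and let $e_1,\dots,e_r$ be orthogonal idempotents of degree zero with sum $1$. Put $J_i=\sum_{j\leq i}Ae_jA$ and $A_i=A/J_{i-1}$, with $J_0=0$. We call $e_1,\dots,e_r$ a \emph{heredity sequence} if, for each $i$, the space $e_iA_ie_i$ is one-dimensional and the multiplication map $A_ie_i\otimes e_iA_i\to A_i$ is injective.
\end{defn}

\begin{thm}\label{thm-hopf}
Let $A$ be a finite-dimensional $p$-DG algebra with a heredity sequence such that $\dif(e_i)=0$ for all $i$.
\begin{enumerate}
\item[(i)] A finite-dimensional left or right $p$-DG module that is projective over $A$ is cofibrant and compact.
\item[(ii)] The map $\chi\colon K_0(A)\to\Op^{\,r}$, $[M]\mapsto([e_iM])_i$, is an isomorphism, and the classes $[Ae_i]$ form an $\Op$-basis of $K_0(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
By symmetry we consider only left modules. The ideals $J_i$ are $\dif$-stable, so $\Delta_i=A_ie_i$ is a $p$-DG module. It satisfies $e_i\Delta_i=\Bbbk$, and $e_i\Delta_j=0$ for $j>i$.

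Let $M$ be a $p$-DG module, of any dimension, that is projective over $A$. Put $U_i(M)=e_i(M/J_{i-1}M)$. The action of $A$ gives $p$-DG maps
\begin{equation}\label{eqn-filt}
\Delta_i\otimes U_i(M)\lra J_iM/J_{i-1}M .
\end{equation}
They are bijective for $M=A$ by Definition \ref{def-heredity}, and hence for every projective $M$. Thus the summand $e_iM$ of the $p$-complex $M$ is filtered with subquotients $U_i(M)$ and $e_i\Delta_j\otimes U_j(M)$ for $j<i$. Induction on $i$ now shows:
\begin{equation}\label{eqn-star}
\text{if the $p$-complex $M$ is acyclic (resp.\ compact), then so is every $U_i(M)$.}
\end{equation}

Suppose $M$ is also finite-dimensional, and let $C$ be the kernel of $\mathbf{p}M\to M$. This surjection splits over $A$, so $C$ is projective as well as acyclic, and
\[
0\lra\HOM_A(M,C)\lra\HOM_A(M,\mathbf{p}M)\lra\END_A(M)\lra 0
\]
is an exact sequence of $p$-complexes. By \eqref{eqn-filt}, the first term has a finite filtration with subquotients $\HOM_A(M,\Delta_i)\otimes U_i(C)$, which are acyclic by \eqref{eqn-star}. The first term is therefore injective over $H$, and the sequence splits. So $\mathrm{id}_M$ lifts to a $p$-DG map $M\to\mathbf{p}M$. Hence $M$ is a $p$-DG summand of $\mathbf{p}M$, and is cofibrant.

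If $U$ is a compact $p$-complex then, up to an acyclic summand, $\Delta_j\otimes U$ is a finite iterated extension of shifts of $\Delta_j$. For the compact module $Ae_i$ we have $U_i(Ae_i)=\Bbbk$ and $U_j(Ae_i)=0$ for $j>i$. By \eqref{eqn-filt} and induction on $i$, each $\Delta_i$ is compact and
\begin{equation}\label{eqn-triang}
[Ae_i]\in[\Delta_i]+\textstyle\sum_{j<i}\Op[\Delta_j].
\end{equation}
By \eqref{eqn-filt} and \eqref{eqn-star}, any projective $M$ that is compact as a $p$-complex is then compact in $\mc{D}(A)$, with class $\sum_i[U_i(M)][\Delta_i]$. This completes (i).

Since $A$ is finite-dimensional, (H3) shows that every object of $\mc{D}^c(A)$ is compact as a $p$-complex. So $\chi$ is well defined, and the previous paragraph applies to a cofibrant replacement of any such object. Consequently the $[\Delta_j]$ span $K_0(A)$. The matrix $([e_i\Delta_j])$ is unitriangular, so they form a basis and $\chi$ is bijective. By \eqref{eqn-triang}, the $[Ae_i]$ form a basis too.
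\end{proof}

\section{Cyclotomic nilHecke algebras}\label{sec-nh}
In this section we state the results that we quote, and fix our conventions.

\subsection{Induction, restriction and inflation}
The algebra $\nh_n^l$ has generators $y_1,\dots,y_n$ of degree $2$ and $\psi_1,\dots,\psi_{n-1}$ of degree $-2$. The $y_i$ commute, the $\psi_i$ satisfy the braid relations, and
\[
\psi_i^2=0,\qquad y_i\psi_i-\psi_iy_{i+1}=1=\psi_iy_i-y_{i+1}\psi_i,\qquad y_j\psi_i=\psi_iy_j\ \ (j\neq i,i+1),\qquad y_1^l=0.
\]
By convention $\nh_0^l=\Bbbk$. Symmetric polynomials in the $y_i$ are central. The $p$-DG structure is given by $\dif(y_i)=y_i^2$ and $\dif(\psi_i)=-y_i\psi_i-\psi_iy_{i+1}$. For $w\in\mf{S}_n$, let $\psi_w$ be the product of the $\psi_i$ along a reduced word.

\begin{prop}\label{prop-basis}
The algebra $\nh_n^l$ is zero for $n>l$. For $n\leq l$ it is symmetric, hence self-injective, and has the basis
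$\{\psi_wy_1^{r_1}\cdots y_n^{r_n}\mid w\in\mf{S}_n,\ 0\leq r_k\leq l-k\}$.
\end{prop}
\begin{proof}
See \cite[Sections 2 and 4]{HL}, where the $\psi_i$ have the opposite sign.
\end{proof}

It follows that $\nh_n^l$ is a free right $\nh_{n-1}^l$-module on the elements $\psi_i\cdots\psi_{n-1}y_n^r$ with $1\leq i\leq n$ and $0\leq r\leq l-n$.

Let $\mc{C}_n^l$ be the category of finite-dimensional graded $\nh_n^l$-modules, \emph{without} differential. We assign to it the weight $l-2n$, and put $\mc{C}^l=\bigoplus_n\mc{C}_n^l$. There are exact functors
\begin{align*}
\fF&\colon\mc{C}_{n-1}^l\to\mc{C}_n^l, & \fF X&=\nh_n^l\otimes_{\nh_{n-1}^l}X,\\
\fE&\colon\mc{C}_n^l\to\mc{C}_{n-1}^l, & \fE X&=q^{2n-1-l}\,\mathrm{Res}\,X,\\
\fP&\colon\mc{C}_n^{l-1}\to\mc{C}_n^l, & \fP X&=q^{n}\,\mathrm{Inf}\,X,
\end{align*}
where $\mathrm{Inf}$ is inflation along the surjection $\nh_n^l\to\nh_n^{l-1}$. The functor $\fP$ is fully faithful and raises weights by one. We have
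\begin{equation}\label{eqn-rank}
\dim\fF X=n(l-n+1)\dim X\qquad(X\in\mc{C}_{n-1}^l,\ 1\leq n\leq l+1),
\end{equation}
and
\begin{equation}\label{eqn-EP}
\fE\fP=\fP\fE,
\end{equation}
since both sides are restriction along $\nh_{n-1}^l\to\nh_n^{l-1}$ followed by the shift $q^{3n-1-l}$.

\subsection{The action of the \texorpdfstring{$p$}{p}-DG 2-category}
The $2$-category $\Ud$ is the thick calculus of \cite{Lau,KLMS} with the differential of \cite{EQ2}. Its objects are the integers. Its $1$-morphisms are direct sums of shifts of products of the divided powers $\mc{E}^{(a)}$ and $\mc{F}^{(a)}$. By \cite{EQ2}, $K_0(\mc{D}^c(\Ud))\cong\dot U_{\Op}$, with $\mc{E}^{(a)},\mc{F}^{(a)}$ corresponding to $E^{(a)},F^{(a)}$. We need the following relations from \cite{Lau,KLMS}, and only after forgetting the differential.
\begin{enumerate}
\item[(U1)] The $1$-morphisms $\mc{E}^{(a)}$ and $\mc{F}^{(a)}$ are biadjoint up to grading shifts.
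\item[(U2)] $\mc{E}\mc{F}1_m\cong\mc{F}\mc{E}1_m\oplus[m]1_m$ for $m\geq0$, and $\mc{F}\mc{E}1_m\cong\mc{E}\mc{F}1_m\oplus[-m]1_m$ for $m\leq0$.
\item[(U3)] $\mc{E}^a\cong[a]!\,\mc{E}^{(a)}$ and $\mc{F}^a\cong[a]!\,\mc{F}^{(a)}$.
\end{enumerate}

\begin{thm}\label{thm-nh-action}
There is a $p$-DG $2$-functor $u\mapsto B_u$ from $\Ud$ to finite-dimensional $p$-DG bimodules, sending the weight $l-2n$ to $\nh_n^l$ for $0\leq n\leq l$, and all other weights to zero. After forgetting differentials, $B_{\mc{E}}\otimes(\mbox{-})\cong\fE$ and $B_{\mc{F}}\otimes(\mbox{-})\cong\fF$.
\end{thm}
\begin{proof}
This is the cyclotomic $2$-representation of \cite[Section 6]{KQS}; see also \cite{EQ1}. We recall its construction in order to fix sides and shifts. Let $\mc{V}_l$ be the quotient of $1_l\Ud$ by all diagrams having, on the far left, a strand $1_l\mc{F}$ or a bubble of positive degree. This ideal is $\dif$-stable, so $\mc{V}_l$ is a right $p$-DG module category over $\Ud$. Dots and crossings give $\nh_n^l\cong\END_{\mc{V}_l}(1_l\mc{E}^n)$, by \cite[Section 7]{Lau} or \cite[Section 3]{Web}. For $u$ going from weight $l-2n$ to weight $l-2k$, set
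\[
B_u=q^{k(l-k)-n(l-n)}\,\HOM_{\mc{V}_l}(1_l\mc{E}^n,\,1_l\mc{E}^ku).
\]
By (U2) and (U3), every object of $\mc{V}_l$ is, without differential, a summand of a sum of shifts of the $1_l\mc{E}^n$. Hence composition gives isomorphisms $B_u\otimes B_{u'}\cong B_{uu'}$. The bimodule $B_{\mc{E}}$ visibly represents $\fE$. The cup $1_m\to\mc{E}\mc{F}1_m$ has degree $1-m$, which cancels the normalizing shift, so $B_{\mc{F}}$ represents $\fF$.
\end{proof}

In particular, the functors $\fE$ and $\fF$ are biadjoint up to shifts and satisfy (U2). Let $K^l$ be the split Grothendieck group of $\mc{C}^l$. By the Krull--Schmidt theorem it is a free $\A$-module on the indecomposable modules up to shift, and two modules with the same class are isomorphic. By (U2), the operators $E=[\fE]$ and $F=[\fF]$ make $K^l$ a bounded weight module. By (U3), the $1$-morphisms $\mc{E}^{(a)}$ and $\mc{F}^{(a)}$ act on it as $E^a/[a]!$ and $F^a/[a]!$. We write $P=[\fP]\colon K^{l-1}\to K^l$.

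\section{Cyclic modules}\label{sec-cyclic}

\subsection{A recursion}
Let $\lambda\in\mc{P}_n^l$ have its ones in positions $j_1<\cdots<j_n$. Put
\[
y^\lambda=y_1^{l-j_1}\cdots y_n^{l-j_n},\qquad d(\lambda)=\textstyle\sum_k(l-j_k).
\]
The cyclic module of \cite{HM,QS} is the shifted right ideal $G(\lambda)=q^{-d(\lambda)}y^\lambda\nh_n^l$, which is stable under $\dif$. As we want left modules, we work with its $p$-DG dual
\[
T(\lambda):=\HOM_{\nh_n^l}(G(\lambda),\nh_n^l).
\]
By self-injectivity, each element of $T(\lambda)$ is left multiplication by an element of $\nh_n^l$. Evaluating at $y^\lambda$ therefore gives an isomorphism in $\mc{C}_n^l$:
\begin{equation}\label{eqn-T}
T(\lambda)\cong q^{-d(\lambda)}\nh_n^l\,y^\lambda .
\end{equation}
These modules obey the same recursion as the vectors in \eqref{eqn-w}.

\begin{lem}\label{lem-recursion}
For $\lambda\in\mc{P}_n^{l-1}$, we have $T(\lambda0)\cong\fP T(\lambda)$ and $T(\lambda1)\cong\fF\fP T(\lambda)$ in $\mc{C}^l$.
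\end{lem}
\begin{proof}
The element $z=y_1\cdots y_n$ of $\nh_n^l$ is central and annihilates the kernel of $\nh_n^l\to\nh_n^{l-1}$. Multiplication by $z$ thus defines a map of left modules $q^{2n}\nh_n^{l-1}\to\nh_n^l$. It is injective, since it takes the basis of Proposition \ref{prop-basis} to part of the basis. Now $y^{\lambda0}=y^\lambda z$ and $d(\lambda0)=d(\lambda)+n$, so the first isomorphism follows from \eqref{eqn-T}.

Next, $y^{\lambda1}=y^{\lambda0}$ and $d(\lambda1)=d(\lambda0)$. Since $\nh_{n+1}^l$ is free over $\nh_n^l$, inducing a left ideal gives the left ideal it generates. Hence $T(\lambda1)\cong\fF T(\lambda0)$.
\end{proof}

\subsection{Stability under the functors}
Define an $\A$-linear, weight-preserving map
\[
\phi\colon W^{\otimes l}\lra K^l,\qquad w_\lambda\mapsto[T(\lambda)].
\]

\begin{prop}\label{prop-phi}
The map $\phi$ commutes with $E^{(a)}$ and $F^{(a)}$ for all $a$.
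\end{prop}
\begin{proof}
We show by induction on $l$ that $\phi$ commutes with $E$. For $l=0$ there is nothing to prove. Let $v\in W^{\otimes(l-1)}$ have weight $m$. By \eqref{eqn-w} and Lemma \ref{lem-recursion},
\[
\phi(v\otimes v_0)=P\phi(v),\qquad \phi(F(v\otimes v_0))=FP\phi(v).
\]
The inductive hypothesis and \eqref{eqn-EP} give $P\phi(Ev)=EP\phi(v)$. Using \eqref{eqn-EF-v0} and the commutation relation in weight $m+1$, we obtain
\begin{align*}
\phi(E(v\otimes v_0))&=P\phi(Ev)=EP\phi(v),\\
\phi(EF(v\otimes v_0))&=\phi\big(F(Ev\otimes v_0)+[m+1]\,v\otimes v_0\big)=(FE+[m+1])P\phi(v)=EFP\phi(v).
\end{align*}
The vectors $v\otimes v_0$ and $F(v\otimes v_0)$ span $W^{\otimes l}$, so $\phi$ commutes with $E$. By Lemma \ref{lem-rigid} it commutes with $F$. It then commutes with divided powers because $K^l$ is torsion-free.
\end{proof}

Let $\mc{T}^l\subset\mc{C}^l$ consist of the modules isomorphic to summands of finite direct sums of shifts of the $T(\lambda)$, and put $\mc{T}_n^l=\mc{T}^l\cap\mc{C}_n^l$.

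\begin{cor}\label{cor-stable}
For every $1$-morphism $u$ of $\Ud$, the functor $B_u\otimes(\mbox{-})$ preserves $\mc{T}^l$.
\end{cor}
\begin{proof}
By Proposition \ref{prop-phi}, the class of $X=B_u\otimes T(\lambda)$ lies in the image of $\phi$. So it can be written as $[Y]-[Y']$, where $Y$ and $Y'$ are direct sums of shifts of the $T(\mu)$. The Krull--Schmidt theorem gives $X\oplus Y'\cong Y$.
\end{proof}

\begin{example}
The formula for $\Delta(F)$ gives $F(Fv\otimes v_0)=F^{(2)}(v\otimes v_0)+F^{(2)}v\otimes v_0$. Applying $\phi$, we find
\[
\fF\fP\fF\,T(\lambda)\cong\fF^{(2)}\fP\,T(\lambda)\oplus\fP\fF^{(2)}T(\lambda),
\]
where $\fF^{(2)}=B_{\mc{F}^{(2)}}\otimes(\mbox{-})$. Relations of this kind are obtained in \cite[Section 7]{QS} from explicit complexes and homotopies.
\end{example}

\section{The quiver Schur algebra}\label{sec-schur}

\subsection{Definition}
Put $G_n=\bigoplus_{\lambda\in\mc{P}_n^l}G(\lambda)$ and $T_n=\bigoplus_{\lambda\in\mc{P}_n^l}T(\lambda)$. The \emph{$p$-DG quiver Schur algebra} is
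\[
S_n^l:=\END_{\nh_n^l}(G_n).
\]
The projections $e_\lambda$ onto the summands $G(\lambda)$ satisfy $\dif(e_\lambda)=0$. We set $Z(\lambda)=S_n^le_\lambda=\HOM(G(\lambda),G_n)$.

Because $\nh_n^l$ is self-injective, $\HOM(\mbox{-},\nh_n^l)$ is a duality on finite-dimensional modules. Thus $T_n$ is a $p$-DG $(\nh_n^l,S_n^l)$-bimodule with $T_ne_\lambda=T(\lambda)$, and there are $p$-DG isomorphisms
\begin{equation}\label{eqn-S}
S_n^l\cong\END(T_n)^{\mathrm{op}},\qquad Z(\lambda)\cong\HOM(T_n,T(\lambda)).
\end{equation}

\subsection{A heredity sequence}
In this subsection we ignore differentials and grading shifts. For $X\in\mc{C}_n^l$, let $\fL X$ be the largest quotient and $\fR X$ the largest submodule of $X$ on which the action factors through $\nh_n^{l-1}$. These functors are the left and right adjoints of $\fP$. Composing with $X\twoheadrightarrow\fL X$ and $\fR Y\hookrightarrow Y$ identifies $\HOM(\fL X,\fR Y)$ with the subspace
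\[
I(X,Y)\subset\HOM(X,Y)
\]
of maps whose image is an $\nh_n^{l-1}$-module. These subspaces form an ideal of $\mc{C}_n^l$.

\begin{lem}\label{lem-quotient}
\begin{enumerate}
\item[(i)] The functors $\fL$ and $\fR$ take $\mc{T}^l$ into $\mc{T}^{l-1}$.
\item[(ii)] For $1\leq n\leq l$ and $X,Y\in\mc{C}_{n-1}^{l-1}$, the functor $\fF\fP$ induces an isomorphism
\[
\HOM(X,Y)\cong\HOM(\fF\fP X,\fF\fP Y)/I(\fF\fP X,\fF\fP Y).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Taking left and right adjoints of \eqref{eqn-EP} gives $\fL\fF\cong\fF\fL$ and $\fR\fF\cong\fF\fR$. Since $\fL\fP\cong\mathrm{Id}\cong\fR\fP$, we get
\begin{equation}\label{eqn-LFP}
\fL\fF\fP\cong\fF\cong\fR\fF\fP .
\end{equation}
Part (i) now follows from Lemma \ref{lem-recursion} and Corollary \ref{cor-stable}.

For (ii), suppose that $f\colon X\to Y$ has image $X'$ and that $\fF\fP(f)$ lies in $I$. By exactness, the image of $\fF\fP(f)$ is $\fF\fP X'$. So $\fF\fP X'=\fL\fF\fP X'\cong\fF X'$. By \eqref{eqn-rank} this says $n(l-n+1)\dim X'=n(l-n)\dim X'$. Hence $f=0$, and the map is injective.

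It remains to compare dimensions. Write $h(\mbox{-},\mbox{-})=\dim\HOM(\mbox{-},\mbox{-})$, and let $m$ be the weight of $X$ and $Y$. Biadjointness and (U2) give
\[
h(\fF X,\fF Y)=h(X,\fE\fF Y)=h(X,\fF\fE Y)+m\,h(X,Y)=h(\fE X,\fE Y)+m\,h(X,Y).
\]
Apply the same formula to $\fP X$ and $\fP Y$, which have weight $m+1$. Since $\fP$ is fully faithful and commutes with $\fE$, we get
\[
h(\fF\fP X,\fF\fP Y)=h(\fE X,\fE Y)+(m+1)\,h(X,Y)=h(\fF X,\fF Y)+h(X,Y).
\]
By \eqref{eqn-LFP}, $h(\fF X,\fF Y)$ is the dimension of $I(\fF\fP X,\fF\fP Y)$. The result follows.
\end{proof}

Order $\mc{P}_n^l$ lexicographically, reading from the right. Thus words ending in $0$ precede words ending in $1$, and words with the same last letter are compared after deleting it.

\begin{prop}\label{prop-heredity}
In this order, the idempotents $e_\lambda$ form a heredity sequence in $S_n^l$.
\end{prop}
\begin{proof}
For $X,Y\in\mc{T}_n^l$, let $\HOM_\lambda(X,Y)$ be the quotient of $\HOM(X,Y)$ by the span of the maps that factor through some $T(\mu)$ with $\mu<\lambda$. We claim that $\HOM_\lambda(T(\lambda),T(\lambda))$ is one-dimensional, and that the composition map
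\begin{equation}\label{eqn-comp}
\HOM_\lambda(T(\lambda),Y)\otimes\HOM_\lambda(X,T(\lambda))\lra\HOM_\lambda(X,Y)
\end{equation}
is injective. By \eqref{eqn-S}, the case $X=Y=T_n$ is the proposition. We use induction on $l$, the case $l=0$ being trivial.

First let $\lambda=\nu0$. The smaller words are the $\kappa0$ with $\kappa<\nu$. By adjunction, the composites $X\to\fP T(\kappa)\to Y$ correspond exactly to the composites $\fL X\to T(\kappa)\to\fR Y$. Hence $\HOM_\nu(\fL X,\fR Y)$ embeds in $\HOM_\lambda(X,Y)$, and this embedding is onto if $X$ or $Y$ is $T(\lambda)=\fP T(\nu)$. The claim therefore follows from the inductive hypothesis for $\nu$, $\fL X$ and $\fR Y$, which applies by Lemma \ref{lem-quotient}(i).

Now let $\lambda=\nu1$. The smaller words are all the $\kappa0$, together with the $\kappa1$ for $\kappa<\nu$. By Lemma \ref{lem-quotient}(i), the maps factoring through the modules $T(\kappa0)$ span $I(X,Y)$. So Lemma \ref{lem-quotient}(ii) gives isomorphisms
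\[
\HOM_\nu(X',Y')\cong\HOM_\lambda(\fF\fP X',\fF\fP Y')\qquad(X',Y'\in\mc{T}_{n-1}^{l-1}),
\]
compatible with composition. By induction, the claim holds when $X$ and $Y$ are both of the form $T(\kappa1)$. If one of them is of the form $T(\kappa0)$, the source of \eqref{eqn-comp} is zero. The general case follows by taking direct sums and summands.
\end{proof}

Thus Theorem \ref{thm-hopf} applies to each $S_n^l$.

\subsection{The categorical action}
We now restore the differentials. For a $1$-morphism $u$ of $\Ud$ from weight $l-2n$ to weight $l-2k$, define the $p$-DG $(S_k^l,S_n^l)$-bimodule
\[
\rho(u):=\HOM_{\nh_k^l}\big(T_k,\;B_u\otimes_{\nh_n^l}T_n\big).
\]
A $2$-morphism acts through $B_u$, and this action commutes with $\dif$.

\begin{prop}\label{prop-rho}
The assignment $\rho$ is a $p$-DG $2$-functor from $\Ud$ to $p$-DG bimodules over the algebras $S_n^l$. Each $\rho(u)$ is cofibrant and compact, both as a left and as a right module.
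\end{prop}
\begin{proof}
For a $p$-DG $\nh_n^l$-module $X$, consider the natural $p$-DG map
\begin{equation}\label{eqn-ev}
\rho(u)\otimes_{S_n^l}\HOM(T_n,X)\lra\HOM(T_k,B_u\otimes X),\qquad f\otimes g\mapsto(1\otimes g)\circ f .
\end{equation}
It is bijective for $X=T_n$. Bijectivity does not involve the differential, so it holds whenever the underlying module of $X$ lies in $\mc{T}_n^l$. By Corollary \ref{cor-stable} we may take $X=B_{u'}\otimes T_{n'}$, and we obtain $p$-DG bimodule isomorphisms
\begin{equation}\label{eqn-mult}
\rho(u)\otimes_{S_n^l}\rho(u')\cong\rho(uu').
\end{equation}
They are given by composition of maps, so they are natural in $u,u'$, associative, and compatible with $\rho(1_{l-2n})=S_n^l$.

Now forget the differentials. By Corollary \ref{cor-stable}, $\rho(u)$ is a summand of a sum of shifts of $\HOM(T_k,T_k)$, so it is a projective left module. If $u^*$ is the left adjoint of $u$ provided by (U1), then $\rho(u)\cong\HOM(B_{u^*}\otimes T_k,T_n)$. This is a projective right module, by the same corollary. Theorem \ref{thm-hopf}(i) finishes the proof.
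\end{proof}

\begin{thm}\label{thm-main}
The bimodules $\rho(u)$ define an action of $\mc{D}(\Ud)$ on $\bigoplus_{n=0}^l\mc{D}(S_n^l)$, under which $\mc{D}^c(\Ud)$ preserves $\bigoplus_{n=0}^l\mc{D}^c(S_n^l)$. The assignment $[Z(\lambda)]\mapsto w_\lambda$ is an isomorphism of $\dot U_{\Op}$-modules
\[
K_0\left(\bigoplus_{n=0}^l\mc{D}^c(S_n^l)\right)\cong V_1^{\otimes l}.
\]
\end{thm}
\begin{proof}
Since $\rho(u)$ is right cofibrant, $\rho(u)\otimes(\mbox{-})$ preserves quasi-isomorphisms and is its own derived functor. Since $\rho(u)$ is left compact, this functor preserves compact objects. So $\Ud$ acts on the derived categories and on their compact parts, with composition given by \eqref{eqn-mult}.

The extension to $\mc{D}(\Ud)$ is formal. An object of it is represented by a cofibrant right module $Y$ over one of the $p$-DG categories $\mc{A}=1_{l-2k}\Ud1_{l-2n}$, the other weights acting by zero. A $1$-morphism $u$ corresponds to the module $\HOM(\mbox{-},u)$. Let $Y$ act through the bimodule $\rho(Y)=Y\otimes_{\mc{A}}\rho$, which equals $\rho(u)$ when $Y=\HOM(\mbox{-},u)$. This bimodule is a summand of one filtered by direct sums of shifts of the $\rho(u)$, so tensoring with it again preserves quasi-isomorphisms. A quasi-isomorphism between cofibrant modules $Y$ is a homotopy equivalence, and $\rho$ preserves these. Hence $(Y,M)\mapsto\rho(Y)\otimes M$ is an exact bifunctor on derived categories. The product on $\mc{D}(\Ud)$ is induction along horizontal composition, so associativity of tensor products extends \eqref{eqn-mult} to all cofibrant $Y,Y'$. Compact $Y$ lie in the thick subcategory generated by the $1$-morphisms, and therefore preserve compactness.

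By Theorem \ref{thm-hopf}(ii) and Proposition \ref{prop-heredity}, the $[Z(\lambda)]$ form an $\Op$-basis of the Grothendieck group. So $[Z(\lambda)]\mapsto w_\lambda$ is an $\Op$-linear bijection preserving weights. To see that it is equivariant, let $X$ be a $p$-DG module whose underlying module lies in $\mc{T}_k^l$. Then $\HOM(T_k,X)$ is compact by Theorem \ref{thm-hopf}(i), and
\begin{equation}\label{eqn-char}
\chi[\HOM(T_k,X)]=\big(\dim_q\HOM(T(\nu),X)\big)_{\nu\in\mc{P}_k^l}.
\end{equation}
The right hand side depends only on the class of $X$ in $K^l$, and does so $\A$-linearly.

Take $u=\mc{E}^{(a)}$ or $\mc{F}^{(a)}$, and let $\sum_\mu c_\mu w_\mu$ be the image of $w_\lambda$ in $W^{\otimes l}$ under the corresponding divided power. Proposition \ref{prop-phi} says that $[B_u\otimes T(\lambda)]=\sum_\mu c_\mu[T(\mu)]$ in $K^l$. By \eqref{eqn-S}, \eqref{eqn-ev}, \eqref{eqn-char} and the injectivity of $\chi$,
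\[
[\rho(u)\otimes Z(\lambda)]=[\HOM(T_k,B_u\otimes T(\lambda))]=\sum_\mu c_\mu[Z(\mu)].
\]
The divided powers and the weight idempotents generate $\dot U_{\Op}$, so the theorem follows.
\end{proof}

\begin{rem}
In \cite{QS}, a nilHecke functor $B_u\otimes(\mbox{-})$ is lifted to $\mc{I}\circ(B_u\otimes\mbox{-})\circ\mc{V}$, where $\mc{V}=\HOM_{S_n^l}(G_n,\mbox{-})$ and $\mc{I}$ is its right adjoint. This gives the same action. Indeed, $\nh_n^l=\fF^nT(0\cdots0)$ lies in $\mc{T}_n^l$, so $G_n\cong\HOM(T_n,\nh_n^l)$ is a projective $S_n^l$-module with dual $T_n$. Thus $\mc{V}\cong T_n\otimes_{S_n^l}(\mbox{-})$ and $\mc{I}\cong\HOM(T_k,\mbox{-})$. The lifted functor therefore agrees with $\rho(u)\otimes(\mbox{-})$ on all cofibrant modules.
\end{rem}

\end{document}
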